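# Equilibrium Selection in Stochastic Spatial Evolutionary Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local interaction is widely expected to remove the multiplicity of equilibria, because one convention advances along a traveling front and takes over. We determine when this is true for logit dynamics with long-range interactions on $\mathbb Z^d$, over an infinite time horizon, in almost every supermodular game. Each spatial direction defines a global game whose noise is the marginal of the interaction kernel in that direction. If these global games all select the same equilibrium, the process is exponentially ergodic and concentrates on it. Otherwise each of their selections persists forever. As a consequence, local interaction selects an equilibrium in almost every supermodular game if and only if the kernel is elliptical. For every other kernel, including the usual square neighborhood, history decides the long-run outcome in an open set of games with four strategies.

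## 1 Introduction

Conventions such as languages, technical standards and forms of contract spread through contact between neighbors. When several conventions are self-enforcing, one would like to know whether a society eventually settles on a particular one, or whether its history matters forever. This paper answers the question for games with strategic complementarities and long-range local interactions.

Under uniform matching, rare mutations single out one equilibrium (Kandori, Mailath and Rob 1993), but the waiting time grows rapidly with the population. Ellison (1993) showed that local interaction can remove this dependence. The rigorous theory that followed deals mainly with potential games (Blume 1993; Young 1998) and with games that have a $\tfrac12$-dominant strategy (Ellison 2000). In both cases the winner can be read off the payoff matrix.

Hwang, Katsoulakis and Rey-Bellet (2013) proposed an approach to general games. In their *local mean-field model*, agents on a lattice interact through a kernel $J$ over a long range $1/\gamma$. They proved that as $\gamma\to0$ the process follows an integro-differential equation (IDE). For logit choice it reads
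$$\partial_t f=G(J*f)-f,\tag{1}$$
where $G$ is the logit response. They then used traveling fronts to study selection in coordination games with two strategies. Their limit theorem concerns bounded time intervals, so it does not say which stable state of (1) the stochastic process prefers in the long run.

The accepted rule is that the motion of the front between two stable states decides. This rule was stated by Durrett and Levin (1994); see also Durrett (2009). It underlies the spatial dominance of Hofbauer (1999), and it is a theorem for certain two-state systems with fast stirring (Durrett and Neuhauser 1994). In the setting of weak selection, Durrett (2014) singles out bistable games with three strategies as a main open problem. If the rule is right, two conventions can both survive only when the front between them is at rest, which requires exceptional payoffs.

We show that the validity of the rule depends on the shape of the neighborhood. Each direction $n$ has its own front, which selects an equilibrium $s(n)$. This equilibrium is the selection of a global game whose noise is the marginal of $J$ along $n$. For almost every supermodular game and all small $\gamma$, one of two things happens.

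- If $s(n)$ does not depend on $n$, the process has a unique stationary measure, concentrated near this equilibrium. It is approached at a rate independent of the population size.
- If $s(n)$ depends on $n$, every value of $s(n)$ is supported by its own stationary measure.

The second case occurs on an open set of games exactly when $J$ is not elliptical. With round neighborhoods, local interaction selects an equilibrium in almost every supermodular game. With square neighborhoods, it does not.

Several ideas come from earlier work. The translation argument in Proposition 1, and the fact that the selection of a global game can depend on its noise, are due to Frankel, Morris and Pauzner (2003), who built on Carlsson and van Damme (1993). Our contagious vectors are logit analogues of the attainable profiles of Basteck, Daniëls and Heinemann (2013). Morris (2000) and Oyama and Takahashi (2011, 2015) developed the link between contagion under deterministic best responses and incomplete information. That anisotropy can sustain two phases on an open set of parameters is known in statistical physics (Toom 1980; Bennett and Grinstein 1985; Liu, Guo and Evans 2007), and we use Toom's theorem. The passage from half-spaces to balls follows Weinberger (1982), and the percolation argument for ergodicity is in the spirit of Durrett (1992). The new results are the criterion for ergodicity of the stochastic game dynamics and the classification of the kernels for which selection is generic.

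Section 2 defines the process and the directional selection, and states the main results (Section 2.3). Section 3 constructs games in which selection fails and relates this failure to noise dependence in global games. All proofs are in the appendix.

## 2 Spatial Evolutionary Games with Complementarities

### 2.1 Strategy revision processes

There is one agent at each site of $\mathbb Z^d$, $d\ge1$. The strategy set is $S=\{0,\dots,q\}$, and $a(k,l)$ is the payoff of $k$ against $l$. We assume that the game is *supermodular*:

**(S)** For each $k\ge1$, the difference $a(k,l)-a(k-1,l)$ is nondecreasing in $l$.

The game is *strictly* supermodular if these differences are strictly increasing. Supermodular games form a convex cone with nonempty interior, and "almost every" refers to Lebesgue measure on this cone. No potential is assumed.

The interaction kernel satisfies:

**(F)** $J\ge0$ is even, bounded, Riemann integrable and supported in the unit ball, with $\int J=1$. It is positive on a connected open set and vanishes outside the closure of that set.

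We call $J$ *elliptical* if $J(x)=j(|Px|)$ almost everywhere, for some function $j$ and some invertible matrix $P$. In one dimension every kernel is elliptical.

The weights are $W^\gamma(x)=J(\gamma x)/\sum_yJ(\gamma y)$. Each agent receives revision opportunities at rate one. In the configuration $\sigma$, agent $x$ then chooses $k$ with probability proportional to
$$\exp\Big(\sum_yW^\gamma(x-y)\,a(k,\sigma(y))\Big).$$
This defines a Markov process $\sigma_t$. The noise level is absorbed in the payoffs, so large payoffs mean little noise.

We describe a distribution on $S$ by its tail probabilities. Put
$$m(k)=(1_{k\ge1},\dots,1_{k\ge q}),\qquad M(x,\sigma)=\sum_yW^\gamma(x-y)\,m(\sigma(y)).$$
Thus $M(x,\sigma)$ records the strategy frequencies seen by agent $x$. For $M\in\mathbb R^q$ and $h\in\mathbb R$, define
$$U_k(M)=a(k,0)+\sum_{l=1}^q\big(a(k,l)-a(k,l-1)\big)M_l,\qquad 
G_h(M)=\frac{\sum_km(k)\,e^{U_k(M)+hk}}{\sum_ke^{U_k(M)+hk}},$$
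and write $G=G_0$. A revising agent draws a strategy with tail vector $G(M(x,\sigma))$.

The derivative of the $j$th coordinate of $G_h$ in $M_l$ is the covariance, under the logit distribution of $k$, of $1_{k\ge j}$ and $a(k,l)-a(k,l-1)$. Hence $G_h$ is Lipschitz and nondecreasing in $M$. Its Jacobian has positive entries if the game is strictly supermodular. Similarly, every coordinate is strictly increasing in $h$.

A *logit equilibrium* is a fixed point of $G$. A game is *nondegenerate* if it is strictly supermodular and $I-DG$ is invertible at every logit equilibrium.

Vectors are compared coordinatewise, and $\rho\ll\rho'$ means strict inequality in every coordinate. A scalar added to a vector is added to each coordinate, and $\|\cdot\|$ is the maximum norm.

**Definition 1 (Persistence and selection).** A vector $\rho$ *persists* if, for every $\varepsilon>0$ and all small $\gamma$, there is a translation invariant stationary measure $\nu$ with
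$$\nu\{\|M(0,\sigma)-\rho\|\le\varepsilon\}\ge1-\varepsilon.$$
It is *selected* if, in addition, for all small $\gamma$ the stationary measure is unique and the process converges to it from every initial configuration.

### 2.2 Mesoscopic fronts and directional selection

Let $X$ have density $J$. For a unit vector $n$, let $J_n$ be the density of $n\cdot X$. Solutions of (1) that depend only on $n\cdot x$ solve the one-dimensional IDE with kernel $J_n$. Note that $J_{-n}=J_n$.

**Definition 2 (Contagious vectors).** A vector $\rho\in\mathbb R^q$ is *upward contagious* in direction $n$ if there are $\eta>0$ and a bounded, Lipschitz, nondecreasing profile $u:\mathbb R\to\mathbb R^q$ such that $u\le0$ near $-\infty$, $u=\rho$ near $+\infty$, and
$$G(J_n*u)\ge u+\eta.\tag{2}$$
It is *downward contagious* if there are $\eta>0$ and a bounded, Lipschitz, nondecreasing profile $v$ such that $v=\rho$ near $-\infty$, $v\ge1$ near $+\infty$, and $G(J_n*v)\le v-\eta$.

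If (2) holds, then $u(n\cdot x+ct)$ is a subsolution of (1) for small $c>0$. So a half-space on which $f\ge\rho$ advances, whatever lies ahead of it.

The vector $0$ is upward contagious and the vector $1$ is downward contagious. Let $s^-(n)$ be the supremum of the upward contagious vectors, and $s^+(n)$ the infimum of the downward contagious ones. We call $n$ *regular* if $s^-(n)=s^+(n)$, and then write $s(n)$ for the common value. Rescaling $J_n$ does not change $s^\pm(n)$.

**Proposition 1 (Directional Selection).** *Fix $n$, and let $s_h^\pm(n)$ refer to the game $a(k,l)+hk$.*

1. *$s^-(n)$ and $s^+(n)$ are logit equilibria, and $s^-(n)\le s^+(n)$.*
2. *If $h<h'$, then $s_h^+(n)\le s_{h'}^-(n)$. Hence $n$ is regular for all but countably many $h$.*
3. *For each $\varepsilon>0$ the equation*
$$w(h)=G_h\Big(\int w(h-\varepsilon x)J_n(x)\,dx\Big),\qquad h\in\mathbb R,\tag{3}$$
*has a nondecreasing solution. If $n$ is regular, any such solutions $w_\varepsilon$ satisfy $w_\varepsilon(0)\to s(n)$ as $\varepsilon\to0$.*

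Equation (3) is the equilibrium condition of a global game with private values and logit choice. A player with signal $h$ receives a subsidy $hk$ for playing $k$, and believes that the opponent's signal is $h-\varepsilon x$, where $x$ has density $J_n$. Thus $s(n)$ is the global game selection for this noise.

### 2.3 Main results

We assume (S) and (F) throughout. The first theorem says that a single direction is enough to protect an equilibrium forever.

**Theorem 1 (Persistence).** *For every direction $n$, every $\varepsilon>0$ and all small $\gamma$, there is a translation invariant stationary measure $\nu$ with*
$$\nu\{s^-(n)-\varepsilon\le M(0,\sigma)\le s^+(n)+\varepsilon\}\ge1-\varepsilon.$$
*In particular, $s(n)$ persists for every regular direction $n$.*

To eliminate its rivals, an equilibrium needs all directions.

**Theorem 2 (Selection and Speed of Convergence).** *Suppose that the game is nondegenerate and that every direction is regular, with $s(n)=\rho^*$. Then $\rho^*$ is selected. Moreover, for small $\gamma$, processes started from any two configurations can be coupled so that*
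$$\mathbf P\{\sigma_t(x)\ne\sigma'_t(x)\}\le2e^{-t/\tau_\gamma}\quad\text{for all }x,t,$$
*where $\tau_\gamma\le\exp(C\gamma^{-d}|\log\gamma|^d)$. On a torus of sufficiently large side $N$, the total variation mixing time is at most $(d+1)\tau_\gamma\log N$.*

These two theorems cover almost all games.

**Theorem 3 (Dichotomy).** *Almost every supermodular game satisfies exactly one of the following.*

- ***(I)** The hypotheses of Theorem 2 hold, so one equilibrium is selected.*
- ***(II)** Two regular directions have different selections, so two equilibria persist and none is selected.*

The kernel determines whether (II) occurs.

**Theorem 4 (Shape of the Neighborhood).**

1. *If $J$ is elliptical, then almost every supermodular game, with any number of strategies, has a selected equilibrium.*
2. *If $J$ is not elliptical, then for each $\theta>0$ there is a nonempty open set of supermodular games with $S=\{0,1,2,3\}$ such that, for each of them and all small $\gamma$, the process has two translation invariant stationary measures. Under one, an agent plays $0$ with probability at least $1-\theta$. Under the other, an agent plays $3$ with probability at least $1-\theta$.*

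### 2.4 Heuristic explanation of the results

Suppose that convention A advances across planes with normal $n$. Since $J$ is even, it also advances across planes with normal $-n$. A bounded island of deviants in a sea of A lies in a slab, and the slab is squeezed from both sides. The island therefore disappears, however large it is and even if it grows in other directions. Now suppose that convention B advances in another direction $n'$. Then B destroys islands in the same way, and neither convention can invade the other.

If one convention advances in every direction, a large ball of it grows. Such a ball appears by chance somewhere in an infinite population, and the convention takes over.

For an elliptical kernel all marginals agree up to scale, so all directions agree. For any other kernel two marginals have different shapes, and a suitable game detects the difference.

## 3 Equilibrium Selection and the Shape of Neighborhoods

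### 3.1 Example: Four-strategy games

Put $1^+=2$, $2^+=3$ and $3^+=1$. Fix $0<p_1,p_2<\frac12$ and $\max(1-p_1,1-p_2)<p_3<1$. For $B>0$, consider the supermodular game
$$a(k,l)=B\sum_{i=1}^k\big(1_{l\ge i^+}-p_i\big),\qquad k,l\in\{0,1,2,3\}.\tag{4}$$
Here $U_i-U_{i-1}=B(M_{i^+}-p_i)$. The step from $i-1$ to $i$ pays when more than a fraction $p_i$ of the neighbors have taken step $i^+$.

Let $F_n$ be the distribution function of $J_n$. By (F), it is continuous and strictly increasing on its support, which is a symmetric interval. Let $Q_n$ be its inverse, and set
$$\Sigma(n)=Q_n(p_1)+Q_n(p_2)+Q_n(p_3).$$

**Proposition 2 (Direction of the Front).** *Fix $n$ and $\theta>0$, and let $B$ be large. If $\Sigma(n)<0$, then $s^-(n)\ge1-\theta$. If $\Sigma(n)>0$, then $s^+(n)\le\theta$. The same bounds hold for all supermodular games close enough to (4).*

### 3.2 Square neighborhoods

Let $d=2$ and let $J$ be uniform on a square with sides parallel to the axes. Take $p_1=p_2=0.32$ and $p_3=0.84$. Then (4) is a multiple of
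$$\begin{pmatrix}0&0&0&0\\-8&-8&17&17\\-16&-16&9&34\\-37&-12&13&38\end{pmatrix},$$
in which strategies $0$ and $3$ are strict equilibria.

Along an axis the marginal is uniform. Up to scale, $Q(p)=2p-1$, so $\Sigma=-0.04<0$. Along a diagonal the marginal is triangular. Up to scale, $Q(p)=\sqrt{8p}-2$ for $p\le\frac12$, so $\Sigma=1.2-\sqrt{1.28}>0$.

Thus convention $3$ advances along the axes, and convention $0$ advances along the diagonals. At low noise and long range, each of them survives forever, and this remains true after any small supermodular change of payoffs.

### 3.3 Noise-independent selection

Definition 2 makes sense for any bounded, even, compactly supported density on $\mathbb R$ in place of $J_n$. We call such a density a *noise*. Theorems 1 and 2 immediately give the following.

**Corollary 5 (Selection for All Kernels).** *Consider a nondegenerate game. If every noise gives $s^-=s^+=\rho^*$, then $\rho^*$ is selected for every kernel in every dimension. If two noises $j_1,j_2$ satisfying (F) are regular and have different selections, then both selections persist in the plane for the kernel $j_1(x_1)j_2(x_2)$, rescaled to the unit ball.*

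So noise dependence in a global game corresponds to permanent history dependence in a spatial population.

Our arguments use complementarities and logit choice. They do not cover imitative rules, and they leave open whether an elliptical kernel can sustain two conventions in an open set of games that are not supermodular.

## A Appendix

Constants $C,c$ may depend on objects fixed earlier, but not on $\gamma$. Reversing the order of the strategies and reflecting space exchanges upward and downward statements, so we usually prove only the former.

### A.1 Proof of Proposition 1

**Lemma 1.** *Let $\rho$ be upward contagious in direction $n$.*

- *(a) If $\rho'$ is also upward contagious, so is $\rho\vee\rho'$.*
- *(b) We have $\rho\ll G(\rho)$, and every $\rho'$ with $\rho\le\rho'\ll G(\rho)$ is upward contagious.*
- *(c) A profile for $\rho$ satisfies (2), with margin $\eta/2$, for all nearby payoffs and directions.*

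**Proof.** For (a), take the maximum of the two profiles.

The first claim of (b) is (2) near $+\infty$. For the second, add $\chi(x)(\rho'-\rho)$ to $u$, where $\chi$ is Lipschitz, increases from $0$ to $1$, and vanishes wherever $J_n*u\ne\rho$. This does not decrease $G(J_n*u)$. Where $\chi>0$, the new profile is at most $\rho'\ll G(\rho)$.

For (c), $G$ depends continuously on the payoffs, uniformly on bounded sets, and $\|J_n*u-J_{n'}*u\|\le\mathrm{Lip}(u)|n-n'|$. ∎

By (c), $s^-$ is lower semicontinuous and $s^+$ is upper semicontinuous, jointly in the payoffs and the direction.

**Proof of part 1.** By Lemma 1(a), there are upward contagious vectors $\rho_i\uparrow s^-$. By Lemma 1(b), every upward contagious $\rho$ satisfies
$$\rho\ll G(\rho)\le s^-.\tag{5}$$
Hence $G(s^-)=s^-$, and likewise for $s^+$.

Let $u$ and $v$ be upward and downward profiles with a common margin $\eta$. Since $u\le1$ and $v\ge0$, we have $u\le v(\cdot+t)$ for large $t$. Whenever this inequality holds,
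$$u+\eta\le G(J_n*u)\le G(J_n*v)(\cdot+t)\le v(\cdot+t)-\eta.$$
Since $v$ is Lipschitz, the inequality then also holds after $t$ is decreased by a fixed amount. Letting $t\to-\infty$ gives $u(+\infty)\le v(-\infty)$. So $s^-\le s^+$.

**Proof of parts 2 and 3.** After rescaling its argument, equation (3) becomes
$$w(x)=G_{\varepsilon x}\big(J_n*w(x)\big).$$
Iterating the right side from $w=0$ gives an increasing sequence of nondecreasing functions, whose limit is a solution. Any nondecreasing solution is Lipschitz, because $J_n$ is bounded. It tends to $0$ at $-\infty$ and to $1$ at $+\infty$.

Let $h<h'$ and $\kappa=(h'-h)/3$. Choose $\eta>0$ such that, on $[0,1]^q$,
$$G_{h'}\ge G_{h'-\kappa}+2\eta,\qquad G_h\le G_{h+\kappa}-2\eta.$$
Let $\theta>0$ be so small that changing $M$ by $2\theta$ changes $G_h$ and $G_{h'}$ by at most $\eta$. Since $w$ is bounded and monotone, for small $\varepsilon$ there is $x_1$ with $\varepsilon x_1\in[h+\kappa,h'-\kappa]$ and $\|w(x_1+1)-w(x_1-1)\|\le\theta$.

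Put $u(x)=w(x\wedge x_1)-\theta$. With $y=x\wedge x_1$ we have $J_n*u(x)\ge J_n*u(y)\ge J_n*w(y)-2\theta$. Therefore
$$G_{h'}(J_n*u(x))\ge G_{\varepsilon y}(J_n*w(y))+\eta=w(y)+\eta\ge u(x)+\eta.$$
So $w(x_1)-\theta$ is upward contagious at $h'$. In the same way, the profile $w(x\vee x_1)+\theta$ shows that $w(x_1)+\theta$ is downward contagious at $h$. Thus
$$s_h^+-\theta\le w(x_1)\le s_{h'}^-+\theta.\tag{6}$$
Letting $\theta\to0$ gives $s_h^+\le s_{h'}^-$. For each coordinate, the open intervals between $s_h^-$ and $s_h^+$ are then disjoint as $h$ varies, so only countably many are nonempty. This proves part 2.

Taking $h=0$ in (6) gives $\limsup w_\varepsilon(0)\le s_{h'}^-\le s_{h'}^+$ for every $h'>0$. By upper semicontinuity, $\limsup w_\varepsilon(0)\le s^+$. Symmetrically, $\liminf w_\varepsilon(0)\ge s^-$. ∎

### A.2 Comparison of the process with fronts

**Monotone construction.** Choose $\theta_0\in(0,1)$ such that every logit probability exceeds $\theta_0/(q+1)$ for $M\in[-1,2]^q$. Attach an independent random mark to each revision opportunity. With probability $\theta_0$, the mark prescribes a uniformly chosen strategy. Otherwise it supplies a uniform number in $[0,1]$, and the agent takes the corresponding quantile of the remaining part of the logit distribution.

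Given the mark, the new strategy is nondecreasing in $M$. Processes built from the same opportunities and marks therefore stay ordered. Let $\mathcal F_t$ be the natural filtration.

**Cells and faults.** From now on, agent $x$ is located at the point $\gamma x$, and $B(y,r)$ is a Euclidean ball. Fix a small $\delta$ with $1/\delta\in\mathbb N$. Tile $\mathbb R^d$ with *cells*, which are cubes of side $\delta$ with vertices in $\delta\mathbb Z^d$.

Let $Y_t$ be the function that equals, on each cell, the average of $m(\sigma_t(x))$ over the agents of that cell. An inequality for $Y_t$ *on a set* refers to the cells whose centers lie in that set.

**Lemma 2 (One Step).** *There is a function $\alpha(\delta)\to0$ with the following property, for fixed $\delta$ and small $\gamma$. For each cell, with center $z$, and each $t\in\delta\mathbb N$, there is an event, called a fault, such that:*

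- *it is determined by $\sigma_t$ and by the opportunities and marks in $B(z,2)\times(t,t+\delta]$;*
- *its conditional probability given $\mathcal F_t$ is at most $e^{-c\gamma^{-d}}$, where $c=c(\delta)>0$;*
- *if it does not occur, then*
$$\big\|Y_{t+\delta}(z)-(1-\delta)Y_t(z)-\delta G(J*Y_t(z))\big\|\le\delta\alpha(\delta),\tag{7}$$
*and, for all agents $x$ of the cell and all $t'\in[t,t+\delta]$,*
$$\|M(x,\sigma_{t'})-J*Y_t(z)\|\le\alpha(\delta).\tag{8}$$

**Proof.** At $t'=t$, inequality (8) holds for every configuration. Indeed, up to a term that vanishes with $\gamma$, the error is at most $\delta^d$ times the sum of the oscillations of $J$ over cubes of side $2\delta$ centered on $\delta\mathbb Z^d$. This tends to zero by Riemann integrability.

Declare a fault if, in some cell that contains a neighbor of an agent of our cell, more than a fraction $2\delta$ of the agents receive an opportunity during the step. Otherwise $M(x,\sigma_{t'})$ stays within $K\delta$ of $M(x,\sigma_t)$, where $K$ depends only on $J$. This gives (8).

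Let $\xi^\pm(x)$ be the strategy that $x$ would hold at time $t+\delta$ if all its revisions during the step used the vector $M(x,\sigma_t)\pm K\delta$. Without a fault, $\xi^-(x)\le\sigma_{t+\delta}(x)\le\xi^+(x)$. Given $\mathcal F_t$, the pairs $\xi^\pm(x)$ are independent, and $m(\xi^\pm(x))$ has mean
$$e^{-\delta}m(\sigma_t(x))+(1-e^{-\delta})\,G\big(M(x,\sigma_t)\pm K\delta\big).$$
Declare a fault also if the cell average of $m(\xi^+)$ or of $m(\xi^-)$ differs from its mean by more than $\delta^2$. Then (7) follows, after enlarging $\alpha$. Hoeffding's inequality bounds the probability of both kinds of fault. ∎

The lemma remains true for a cell whose agents follow the logit rule when some agents outside it are frozen.

**Lemma 3 (Fronts Advance).** *Let $\rho$ be upward contagious in every direction of a compact set $\mathcal N$. For every large integer $T$ and every small $\delta$, put $R=d+3+2T/\delta$. Suppose that $t\in\delta\mathbb N$ and that there is no fault in $B(y,R)\times[t,t+T)$.*

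- *(a) If for some $n\in\mathcal N$ we have $Y_t\ge\rho$ on $\{z\in B(y,R):n\cdot(z-y)\ge d+1\}$, then $Y_{t+T}\ge\rho$ on $B(y,\sqrt d)$.*
- *(b) If $Y_t\ge\rho$ on $B(y,R)$, then $M(x,\sigma_{t'})\ge\rho-\alpha(\delta)$ for all agents in $B(y,1)$ and all $t'\in[t,t+T]$.*

**Proof.** By Lemma 1(c) and compactness, finitely many profiles serve all $n\in\mathcal N$. They have a common margin $\eta$ and Lipschitz constant $\Lambda>0$. For some $A$, each of them satisfies $u\le0$ on $(-\infty,-A]$ and $u=\rho$ on $[A,\infty)$. Put $c_0=\eta/(2\Lambda)$ and require $c_0T\ge2A+2d+1$.

Shift the initial time to $0$, and define
$$\varphi(z,t)=u\big(n\cdot(z-y)-d-1-A+c_0t\big).$$
Then $G(J*\varphi)\ge\varphi+\eta$ and $\varphi(z,t+\delta)\le\varphi(z,t)+\delta\eta/2$.

Let $z$ be the center of a cell with no fault at time $t$. Suppose that $Y_t\ge\varphi(\cdot,t)$ at all centers in $B(z,2)$. Then $J*Y_t(z)\ge J*\varphi(z,t)-C\delta$. By (7) and the monotonicity of $G$,
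$$Y_{t+\delta}(z)\ge\varphi(z,t)+\delta\big(\eta-C\delta-\alpha(\delta)\big)\ge\varphi(z,t+\delta)$$
for small $\delta$.

So the inequality $Y\ge\varphi$ at cell centers propagates on a ball whose radius decreases by $2$ at each step. In case (a) it holds on $B(y,R)$ at time $0$, and $\varphi(\cdot,T)=\rho$ on $B(y,\sqrt d)$. For (b), use the same argument with $\varphi\equiv\rho$, and then apply (8). ∎

### A.3 Proof of Theorem 1

We use the following case of the stability theorem of Toom (1980).

> Let $E_+$ and $E_-$ be nonempty finite subsets of $\mathbb Z^d$ with disjoint convex hulls. Suppose that points of $\mathbb Z^d\times\mathbb N$ are spoiled at random, so that any $m$ given points are all spoiled with probability at most $p^m$. Call every point $(z,0)$ good. Call $(z,k+1)$ good if it is not spoiled and at least one of the sets $(z+E_\pm)\times\{k\}$ consists of good points. Then the probability that $(z,k)$ is not good tends to $0$ as $p\to0$, uniformly in $(z,k)$ and in the law of the spoiled set.

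Choose an upward contagious $\rho_-\ge s^-(n)-\varepsilon/2$ and a downward contagious $\rho_+\le s^+(n)+\varepsilon/2$. Apply Lemma 3 and its downward version with $\mathcal N=\{n,-n\}$, taking $\alpha(\delta)\le\varepsilon/2$.

By (5), $\rho_-\ll s^-(n)\ll\rho_+$, and $s^-(n)$ is the tail vector of a distribution. So for small $\gamma$ we can start from a configuration with $\rho_-\le Y_0\le\rho_+$ everywhere. Put
$$E_\pm=\{z\in\mathbb Z^d:|z|\le R+\sqrt d,\ \pm n\cdot z\ge1\}.$$
These sets have disjoint convex hulls. Call $(z,k+1)$ spoiled if there is a fault in $B(z,R)\times[kT,(k+1)T)$.

From any $m$ given points we can extract $m/C$ points that have different times or are more than $2R+4$ apart. Each of them involves a bounded number of possible faults. Given the past, simultaneous faults at centers more than $4$ apart are independent. Conditioning successively on time, we find that the $m$ points are all spoiled with probability at most $(Ce^{-c\gamma^{-d}})^{m/C}$. So Toom's theorem applies, with $p\to0$ as $\gamma\to0$.

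The unit cubes $z'+[0,1)^d$ with $z'\in z+E_\pm$ cover $\{y\in B(z,R):\pm n\cdot(y-z)\ge d+1\}$. By Lemma 3(a) and induction, if $(z,k)$ is good then $\rho_-\le Y_{kT}\le\rho_+$ on $z+[0,1)^d$. Lemma 3(b) covers the intermediate times. Hence, for small $\gamma$ and for all $x$ and $t$,
$$\mathbf P\{s^-(n)-\varepsilon\le M(x,\sigma_t)\le s^+(n)+\varepsilon\}\ge1-\varepsilon.$$
Average the law of $\sigma_t$ over long time intervals and over translations in large boxes, and take a limit point. The process is Feller, so the limit is stationary and translation invariant. It inherits the bound, because the event depends on finitely many sites. ∎

### A.4 Proof of Theorem 2

**Vectors that are contagious in every direction.** The matrix $DG(\rho^*)$ has positive entries. Let $\lambda_0$ be its Perron eigenvalue, with right eigenvector $\zeta\gg0$ and left eigenvector $\ell\ge1$.

There are upward contagious vectors $\rho\ll\rho^*$ arbitrarily close to $\rho^*$. For these,
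$$\ell\cdot(\rho^*-\rho)\ge\ell\cdot(\rho^*-G(\rho))=(\lambda_0+o(1))\,\ell\cdot(\rho^*-\rho).$$
So $\lambda_0\le1$, and nondegeneracy gives $\lambda_0<1$. Hence there is $\beta_0>0$ such that $G(\rho^*-\beta\zeta)\gg\rho^*-\beta\zeta$ for $0<\beta\le\beta_0$.

For each $n$, choose an upward contagious $\rho_n$ with $\rho^*-\beta_0\zeta\le\rho_n\ll\rho^*$. By Lemma 1(c) and compactness, finitely many of these vectors serve all directions. Let $\beta_1\in(0,\beta_0]$ be so small that $\rho^*-\beta_1\zeta$ exceeds all of them.

As $\beta$ decreases from $\beta_0$ to $\beta_1$, the vector $\rho_n\vee(\rho^*-\beta\zeta)$ increases continuously from $\rho_n$ to $\rho^*-\beta_1\zeta$. Along this path $G(\rho)\gg\rho$, with a uniform margin. Finitely many applications of Lemma 1(b) show that $\rho^*-\beta_1\zeta$ is upward contagious in every direction.

Fix $\lambda\in(\lambda_0,1)$. Let $\varepsilon>0$ be so small that
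$$\ell\,DG(M)\le\lambda\ell\quad\text{whenever }\|M-\rho^*\|\le\varepsilon.\tag{9}$$
We have shown that there are vectors $\rho_-\ll\rho^*\ll\rho_+$, within $\varepsilon/2$ of $\rho^*$, that are respectively upward and downward contagious in every direction. Fix $T$, $\delta$ and $R$ as in Lemma 3 for both, with $\mathcal N$ the whole sphere and $\alpha(\delta)\le\varepsilon/2$.

**Growth of a ball.** Let $L\ge R^2$ and $r=|y'-y|\le L+1$. Let $n$ point from $y'$ to $y$, or be arbitrary if $r=0$. If $z\in B(y',R)$ and $n\cdot(z-y')\ge d+1$, then
$$|z-y|^2\le r^2-4r+R^2\le L^2.$$
By Lemma 3(a), in the absence of faults,
$$Y_t\ge\rho_-\text{ on }B(y,L)\quad\Longrightarrow\quad Y_{t+T}\ge\rho_-\text{ on }B(y,L+1).\tag{10}$$
The same holds for the inequality $Y\le\rho_+$.

**Growth of the region of agreement.** Let $\sigma^+_t$ and $\sigma^-_t$ start from the constant configurations $q$ and $0$. Every other process lies between them.

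Choose $\kappa>0$ with $\lambda e^\kappa+\kappa/T\le1$. Put
$$L=\big\lceil(4d/\kappa)|\log\gamma|\big\rceil,\qquad T'=2LT.$$
Call $y$ *good* at a given time if $\sigma^+$ and $\sigma^-$ agree on $B(y,L)$ and both satisfy $\rho_-\le Y\le\rho_+$ there.

**Lemma 4.** *Suppose that $y$ is good at an integer time $t_0$. There is an event, determined by $\sigma_{t_0}^\pm$ and by the opportunities and marks in $B(y,4L)\times(t_0,t_0+T']$, on which:*

- *$\sigma^+$ and $\sigma^-$ agree on $B(y,L/2)$ throughout $[t_0,t_0+T']$;*
- *every point of $B(y,L)$ is good at time $t_0+T'$.*

*Its conditional probability given $\mathcal F_{t_0}$ tends to $1$ as $\gamma\to0$, uniformly in the configurations.*

**Proof.** Shift $t_0$ to $0$. Let $\overline\sigma$ and $\underline\sigma$ start from $\sigma^+_0$ and $\sigma^-_0$ inside $B(y,4L)$, and be frozen at $q$ and $0$ respectively outside it. Then $\underline\sigma\le\sigma^-\le\sigma^+\le\overline\sigma$.

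With probability at least $1-CL^{d+1}e^{-c\gamma^{-d}}$, neither new process has a fault in $B(y,3L+R)\times[0,T')$. In that case (10) shows that both satisfy $\rho_-\le Y_{T'}\le\rho_+$ on $B(y,3L)$. Lemma 3(b) also shows that their vectors $M$ are within $\varepsilon$ of $\rho^*$ throughout the cone
$$\mathcal K=\{(x,t):|\gamma x-y|\le L+t/T-R-1,\ 0\le t\le T'\}.$$
Let $\tau$ be the first time at which this last property fails, and put
$$f(x,t)=\mathbf E\big[\ell\cdot\big(m(\overline\sigma_t(x))-m(\underline\sigma_t(x))\big)1_{t<\tau}\big].$$
Since $\ell\ge1$, this bounds the probability that $x$ disagrees at time $t$ and $t<\tau$.

Consider a revision in $\mathcal K$ before $\tau$. By (9), the new weighted difference has mean
$$\ell\cdot\big(G(\overline M)-G(\underline M)\big)\le\lambda\,\ell\cdot(\overline M-\underline M).$$
Let $t_x$ be the time at which $x$ enters $\mathcal K$. Decomposing according to the last revision of $x$ gives, for $(x,t)\in\mathcal K$,
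$$f(x,t)\le e^{-(t-t_x)}f(x,t_x)+\lambda\int_{t_x}^te^{-(t-t')}\,(W^\gamma*f)(x,t')\,dt'.$$
By the choice of $\kappa$, the function
$$g(x,t)=\Big(\sum_j\ell_j\Big)\exp\big(\kappa(|\gamma x-y|-L-t/T+R+1)\big)$$
satisfies the reverse inequality. We have $f\le g$ outside $\mathcal K$ and at the entrance times, using that $f(\cdot,0)=0$ on $B(y,L)$. Hence $\sup(f-g)_+\le\lambda\sup(f-g)_+$, so $f\le g$ everywhere.

Two bounds follow. The expected number of revisions in $B(y,L/2)$, up to time $\tau\wedge T'$, that produce a disagreement is at most $C\gamma^{-d}L^{d+1}e^{-\kappa L/2}$. The expected number of disagreements in $B(y,2L)$ at time $T'$, on the event $\tau>T'$, is at most $C\gamma^{-d}L^de^{-\kappa L}$. Both bounds tend to zero.

Take the event that there are no such faults and no such disagreements. ∎

**Comparison with percolation.** For $z\in\mathbb Z^d$ and $k\ge0$, the *block* $(z,k)$ is the cube of side $L/d$ centered at $y_z=Lz/d$, taken during the interval $[t_k,t_{k+1}]$, where $t_k=1+kT'$. The block is *good* if $y_z$ is good at time $t_k$. It is *open* if it is not good or if the event of Lemma 4 occurs. A block that is good and open contains no disagreement, and it makes the blocks $(z\pm e_1,k+1)$ good.

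Given $\mathcal F_{t_k}$, the openness of blocks at level $k$ has a dependence range that does not depend on $\gamma$. Liggett, Schonmann and Stacey (1997) proved that, for every $p>0$, a field with a fixed dependence range and marginals close enough to one dominates an independent field of density $1-p$.

Fix a small $p$ and apply their theorem conditionally, level by level. For small $\gamma$, we can then discard open blocks so that the remaining ones form an independent field of density $1-p$, independent of $\mathcal F_1$. Extend this field to negative levels. From now on, "open" refers to this field.

For a block $b$ at level $k$, let $\xi_i(b)$ be the set of blocks at level $k-i$ joined to $b$ by a path of open blocks with steps $(\pm e_1,-1)$. The path includes both ends. Put
$$r(b)=1+\min\{i:\xi_i(b)=\emptyset\}.$$
For finite $r$, the event $\{r(b)=r\}$ depends only on blocks within distance $r$ of $b$, where block distances are in the maximum norm. The contour estimate for oriented percolation (Durrett 1984, Section 10) gives
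$$\mathbf P\{r(b)=r\}\le\epsilon^r\quad(1\le r<\infty),\qquad \epsilon=\epsilon(p)\to0\text{ as }p\to0.\tag{11}$$

If $\xi_k(b)$ contains a good block, then $b$ is good and open. A block at level $0$ is good if every agent in $B(y_z,L+1)$ revises before time $1$ and its last mark prescribes a suitable strategy. This event has probability at least
$$p_0=\exp(-C\gamma^{-d}L^d),$$
and these events are independent for disjoint balls.

A nonempty set $\xi_k(b)$ of size at most $m$ dies at the next step with probability at least $p^{2m}$. By (11),
$$\mathbf P\{0<|\xi_k(b)|\le m\}\le p^{-2m}\epsilon^k.$$
Take $m=ck$ with $c$ small. A set of more than $ck$ blocks contains $ck/C$ blocks with disjoint balls. We conclude that
$$\mathbf P\{\xi_k(b)\ne\emptyset,\text{ and }b\text{ is not both good and open}\}\le Ce^{-cp_0k}.\tag{12}$$

**Disagreements die out.** Suppose that $\sigma_t^+(0)\ne\sigma_t^-(0)$ for some given $t\in[t_k,t_{k+1}]$. A revision creates a disagreement only if a neighbor disagrees. Tracing disagreements backward therefore gives a path of adjacent blocks from $(0,k)$ to level $0$, none of which is both good and open.

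Stop this path at distance $K=\lfloor k/2\rfloor$ from $(0,k)$. By (12), outside an event of probability $Ck^{d+1}e^{-cp_0k}$, every block $b$ on the stopped path has $r(b)<\infty$.

Go through these blocks in decreasing order of $r(b)$. Retain a block if its ball of radius $r(b)$ is disjoint from the balls already retained. The retained balls, with their radii doubled, cover the path. Hence there are distinct retained blocks $b_1,\dots,b_m$, with radii $r_i$, such that
$$\mathrm{dist}(b_1,(0,k))\le2r_1,\qquad \mathrm{dist}(b_i,b_{i+1})\le2r_i+2r_{i+1}+1,\qquad 5\sum_ir_i\ge K.$$
Given the radii, there are at most $\prod_i(11r_i^2)^{d+1}$ choices of positions. The events $\{r(b_i)=r_i\}$ are independent, because the balls are disjoint. By (11), the probability that such a sequence exists is at most
$$2^{-K/5}\sum_{m\ge1}\Big(\sum_{r\ge1}(11r^2)^{d+1}(2\epsilon)^r\Big)^m\le2^{-K/5},$$
if $p$ was chosen small enough.

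Thus, for $k\ge2$,
$$\mathbf P\{\sigma_t^+(0)\ne\sigma_t^-(0)\}\le Ck^{d+1}e^{-cp_0k}.$$
For small $\gamma$, this gives the bound $2e^{-t/\tau_\gamma}$ with $\tau_\gamma=T'p_0^{-2}$. The bound is trivial for $t\le\tau_\gamma\log2$, and follows from the last display for larger $t$. Translation invariance extends it to every $x$. Uniqueness of the stationary measure and convergence to it follow.

**Concentration and finite populations.** By (11) and (12), the lower limit of $\mathbf P\{(0,k)\text{ is good}\}$ is at least $1-\sum_{r\ge1}\epsilon^r$. Goodness implies $\|M(0,\sigma)-\rho^*\|\le\varepsilon$. Since $\varepsilon$ and $p$ may be taken arbitrarily small, $\rho^*$ persists and is therefore selected.

For fixed $\gamma$, the rates are bounded and have finite range. So the extreme processes on the torus and on $\mathbb Z^d$ can be coupled to agree at a given site at time $t$, except with probability $\exp(C_\gamma t-c_\gamma N)$. At $t=(d+1)\tau_\gamma\log N$, a union bound over the $N^d$ sites shows that the extreme processes on the torus coincide with probability tending to one. ∎

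### A.5 Proof of Theorem 3

Add a constant $h_k$ to row $k$ of the payoff matrix, with $h_0=0$. A completely mixed distribution $(\pi_0,\dots,\pi_q)$, with tail vector $M$, is then a logit equilibrium exactly when
$$h_k=\log(\pi_k/\pi_0)-U_k(M)+U_0(M),\qquad k=1,\dots,q.$$
By Sard's theorem, almost every $(h_k)$ is a regular value of the map on the right. For such values, $I-DG$ is invertible at every equilibrium. By Fubini's theorem, almost every supermodular game is nondegenerate, and it then has finitely many logit equilibria.

Write $|s|_1$ for the sum of the coordinates of $s$, and put
$$\underline s(h)=\inf_n|s_h^-(n)|_1,\qquad\overline s(h)=\sup_n|s_h^+(n)|_1.$$
Both functions are nondecreasing. By Proposition 1 and Fubini's theorem, for almost every game, almost every direction is regular and both functions are continuous at $h=0$. The sets involved are Borel, by semicontinuity. Fix a nondegenerate game with these properties.

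Suppose that $\underline s(0)=\overline s(0)$. Then every direction is regular. The function $s(n)$ is both upper and lower semicontinuous, and it takes finitely many values. It is therefore constant, since the sphere is connected for $d\ge2$ and $J_{-n}=J_n$ for $d=1$. This is (I).

Otherwise choose $\mu$ with $\underline s(0)<\mu<\overline s(0)$. For small $h<0$ we have $\overline s(h)>\mu$. By Proposition 1, some direction then satisfies
$$|s_0^-(n)|_1\ge|s_h^+(n)|_1>\mu.$$
The inequality $|s_0^-(n)|_1>\mu$ holds on an open set of directions, and this set contains a regular direction. Symmetrically, some regular direction has $|s(n')|_1<\mu$. This is (II), and both selections persist by Theorem 1. ∎

### A.6 Proof of Proposition 2

We drop $n$ from the notation, and we may assume that $\theta$ is small. Put $c=-\Sigma/3$ and
$$x_1=0,\qquad x_2=-Q(p_1)-c,\qquad x_3=x_2-Q(p_2)-c.$$
Then
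$$x_i-x_{i^+}=Q(p_i)+c,\qquad i=1,2,3.\tag{13}$$
Our assumptions give $Q(p_3)>-Q(p_i)>0$ for $i=1,2$. Hence $3c<-Q(p_i)$ for $i=1,2$, and so $x_1<x_2<x_3$.

Suppose that $c>0$. Let $u_i$ equal $0$ on $(-\infty,x_i-c/2]$, equal $1-\theta$ on $[x_i,\infty)$, and be linear in between. Then $J_n*u_i(x)\ge F(x-x_i)-\theta$.

If $x\ge x_j-c/2$ and $i\le j$, then (13) gives
$$J_n*u_{i^+}(x)-p_i\ge F\big(Q(p_i)+c/2\big)-p_i-\theta\ge\kappa,$$
for some $\kappa>0$ and all small $\theta$. So strategy $j$ earns at least $B\kappa$ more than every lower strategy. The $j$th coordinate of $G(J_n*u(x))$ is then at least $1-3e^{-B\kappa}$, which exceeds $1-\theta/2$ for large $B$.

If $x<x_j-c/2$, then $u_j(x)=0$, while $G$ is bounded away from zero on $[0,1]^3$. Thus (2) holds, and the vector $1-\theta$ is upward contagious.

Suppose that $c<0$. Let $v_i$ equal $\theta$ on $(-\infty,x_i]$, equal $1$ on $[x_i+|c|/2,\infty)$, and be linear in between. If $x\le x_j+|c|/2$ and $i\ge j$, then
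$$J_n*v_{i^+}(x)-p_i\le F\big(Q(p_i)-|c|/2\big)-p_i+\theta\le-\kappa.$$
So the $j$th coordinate of $G(J_n*v(x))$ is at most $3e^{-B\kappa}$, which is below $\theta/2$ for large $B$. For the other $x$ we have $v_j(x)=1$, while $G$ is bounded away from one. Thus the vector $\theta$ is downward contagious.

Lemma 1(c) extends both conclusions to nearby games. ∎

### A.7 Proof of Theorem 4

If $J$ is elliptical, all marginals $J_n$ are rescalings of one another. Then $s^\pm(n)$ does not depend on $n$, so (II) is impossible. Part 1 follows from Theorem 3.

Conversely, suppose that all marginals are rescalings of one another. Let $\Gamma$ be the covariance matrix of $X$. The law of $n\cdot X/\sqrt{n\cdot\Gamma n}$ is then the same for all $n$. So $\Gamma^{-1/2}X$ has a rotation invariant characteristic function, and $J$ is elliptical.

Now let $J$ be non-elliptical. Choose $n$ and $n'$ whose marginals are not rescalings of each other. The function $\psi=Q_{n'}\circ F_n$ is odd and continuous on the interior of the support of $J_n$, and it is not linear. Hence there are $x,y>0$, with $x+y$ in this interior, such that
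$$\psi(x+y)\ne\psi(x)+\psi(y).$$
Take $p_1=F_n(-x)$, $p_2=F_n(-y)$ and $p_3=F_n(x+y)$. These numbers satisfy the conditions of Section 3.1, with $\Sigma(n)=0$ and $\Sigma(n')\ne0$. A small change of $p_3$ makes $\Sigma(n)$ and $\Sigma(n')$ nonzero and of opposite signs.

By Proposition 2, for large $B$, every supermodular game near (4) has $s^-\ge1-\theta/3$ in one of these directions and $s^+\le\theta/3$ in the other. The strictly supermodular games near (4) form a nonempty open set.

Apply Theorem 1 in both directions with $\varepsilon=\theta/3$. For a translation invariant measure, the mean of $M(0,\sigma)$ is the tail vector of $\sigma(0)$. This gives the two stationary measures of part 2. ∎
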